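# Slowing the rat race: non-uniqueness of equilibrium in the Kyle model with differently informed insiders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the continuous-time Kyle model of Back, Cao and Willard, in which $N\ge2$ risk-neutral insiders hold imperfectly correlated Gaussian signals. The model is known to have exactly one symmetric linear equilibrium. We prove that this is never the only equilibrium. For every $N$ and every non-degenerate correlation there is a continuum of pure-strategy Nash equilibria, and their profit vectors form a set with non-empty interior. Some give every insider more than the linear equilibrium and some give every insider less. As the correlation tends to one, equilibrium profits can exceed those of the linear equilibrium by an unbounded factor. The strategies are linear in the private signals but contain a nonlinear, rapidly mean-reverting public component. They are supported by a threat that is never carried out in equilibrium. The main step is a controllability result, which shows that small asymmetries in trading intensity suffice to deliver any small change in the insiders' continuation values.

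## 1 Introduction

Fix a probability space carrying a standard Brownian motion $B$ and an independent centred Gaussian vector $S=(S_1,\dots,S_N)$, $N\ge2$. The components of $S$ have equal variances and a common correlation $\rho\in(-\frac1{N-1},1)$. An asset pays $V=S_1+\dots+S_N$ at time $1$, and we normalize $\operatorname{Var}V=1$. Insider $i$ knows $S_i$ and trades at a rate $\theta^i$. Everybody observes the aggregate order flow
$$Y_t=B_t+\sum_{i=1}^N X^i_t,\qquad dX^i_t=\theta^i_t\,dt,$$
but nobody observes the orders of another trader. Market makers quote a price $P$, a functional of $Y$, which in equilibrium satisfies $P_t=\mathbb E[V\mid\mathcal F^Y_t]$. Insider $i$ takes the pricing rule and the other insiders' rules as given, and maximizes
$$\mathbb E\int_0^1(V-P_t)\,\theta^i_t\,dt .$$
With this normalization a single insider who knew $V$ would earn $1$. Precise definitions are in Section 2.1.

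The model with one insider is due to Kyle [12] and Back [2]. Holden and Subrahmanyam [11] found that identically informed insiders race to trade, and Foster and Viswanathan [10] introduced imperfectly correlated signals in discrete time. The model above is that of Back, Cao and Willard [3]. They proved that it has a unique symmetric linear equilibrium, and that it has none when $\rho=1$.

Whether the linear equilibrium is the only one is a basic question for models of this kind, since their predictions are read off from it. For one period and one insider the question was studied in [5, 14], and Monteiro and Tourky [15] have recently proved uniqueness. For the model of [3] it has, to our knowledge, remained open. There is a reason to expect uniqueness here too. The horizon is finite, deviations are hidden by Brownian noise, and Sannikov and Skrzypacz [17] showed that such noise rules out collusion in a Cournot duopoly with frequent actions.

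The purpose of this paper is to answer the question. The closest work besides [3] is that of Choi and Larsen [7], who prove that the linear equilibrium of [10] exists and converges to that of [3]. Armilio, Campi and Çetin [1] add quadratic trading costs and construct approximate linear equilibria for large $N$. Dou, Goldstein and Ji [9] study collusion through price triggers in a repeated market. None of these works gives a second equilibrium of the model in [3].

Our findings are as follows.

1. For every $N\ge2$ and every $\rho\in(-\frac1{N-1},1)$ the equilibrium is not unique. The set of equilibrium profit vectors has interior points that are larger in every coordinate than the linear profit vector, and interior points that are smaller (Corollary 3.4).
2. As $\rho\uparrow1$ the linear profit is of order $(1-\rho)^{1/2}$, up to a logarithm. Other equilibria give every insider at least a constant times $(1-\rho)^\alpha$, for any $\alpha>\frac12-\frac1N$ (Theorem 4.1).

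The equilibria are exact and in pure strategies. The solution concept is the usual one for this model: Nash equilibrium among the insiders, with prices that are rational along the equilibrium path. We do not claim that behaviour after events of probability zero is sequentially rational.

We use several known devices. Continuation values serve as state variables, as in Sannikov [16]. Beliefs are conditionally Gaussian with random price impact, as in Collin-Dufresne and Fos [8]. Quadratic value functions that allow for a deviator's private beliefs appear in [3, 10]. We also solve a Bellman equation that is linear in an unbounded rate for a state-dependent equilibrium rate, as Chlebicki and Lindensjö [6] do in a singular control game.

Section 2 defines the game and analyses linear rules. Section 3 contains the verification and existence theorems. Section 4 treats highly correlated signals. Two technical ingredients are proved in the appendices.

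## 2 Formulation of the game and preliminary results

We write $\mathbf 1$ for the vector of ones and $e_i$ for the unit vectors of $\mathbb R^N$, and we put
$$k=\frac{N-1}N,\qquad \ell_i=e_i-\frac{\mathbf 1}{N}.$$
It is convenient to allow any horizon $T$ and any scale of the signals. By Brownian scaling this only multiplies all profits by $\sqrt{T\operatorname{Var}V}$.

### 2.1 Admissible strategies and equilibrium

Let $\mathcal C$ be the set of continuous paths on $[0,T)$ that start at $0$.

**Definition 2.1 (Profiles and admissible strategies).** A *profile* consists of measurable non-anticipative maps $X^i:\mathbb R\times\mathcal C\to\mathcal C$ and $P:\mathcal C\to\mathcal C$ with the following property. If $\mathcal J$ contains all insiders, or all but one, then for every $s\in\mathbb R^N$ and $\xi\in\mathcal C$ the equation
$$Y=\xi+\sum_{j\in\mathcal J}X^j(s_j,Y)\tag{2.1}$$
has a unique solution $Y\in\mathcal C$, and this solution is non-anticipative in $\xi$.

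An *admissible strategy* of insider $i$ is a measurable non-anticipative rate $\theta_t=\theta(t,S_i,Y)$, together with a weak solution of
$$Y=B+\int_0^\cdot\theta\,dt+\sum_{j\ne i}X^j(S_j,Y).$$
The rate may also depend on an independent randomizer. Here $B$ is a Brownian motion in a filtration that contains $S$ and the randomizer at time $0$. We require that $\int_0^t\theta^2\,ds<\infty$ a.s. for $t<T$, and that the gains $G_t=\int_0^t(V-P)\theta\,ds$ are bounded below by an integrable random variable. The payoff is $\mathbb E[\liminf_{t\uparrow T}G_t]$.

Condition (2.1) says that the market's response is defined whatever orders an insider submits. Thus a profile cannot deter a deviation by leaving its outcome undefined.

**Definition 2.2 (Equilibrium).** A profile is an *equilibrium* if the following hold when all insiders follow it.

- $P_t=\mathbb E[V\mid\mathcal F_t^Y]$ for $t<T$.
- Each $X^i$ has an admissible rate $\theta^i$, and $\mathbb E\int_0^T(1+|V-P|)\,|\theta^i|\,dt<\infty$.
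- No admissible strategy gives an insider a larger payoff.

The freedom to choose prices off the equilibrium path does not by itself produce multiplicity of profits. A single insider who uses Kyle's strategy has $\mathbb E[\theta_t\mid\mathcal F^Y_t]=0$, and therefore earns the monopoly profit against every pricing rule that is bounded in $L^2$.

### 2.2 Filtering

We use the conditionally Gaussian filter [13, Ch. 11–12] in the following form. Let an observer's filtration be generated by $Y$ and her initial information. Suppose that from some stopping time on
$$dY=(b_t+\beta_t^\top S)\,dt+dB,$$
where $b$ and $\beta$ are adapted to this filtration and locally square integrable. If her conditional law of $S$ is Gaussian at that stopping time, then it stays Gaussian. Its mean $\hat S$ and covariance $\hat\Sigma$ satisfy
$$d\hat S=\hat\Sigma\beta\,d\hat B,\qquad d\hat\Sigma=-\hat\Sigma\beta\beta^\top\hat\Sigma\,dt,$$
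where $d\hat B=dY-(b+\beta^\top\hat S)\,dt$ defines a Brownian motion in her filtration. After localization, this is Girsanov's theorem combined with Bayes' formula.

We will usually replace calendar time $t$ by a clock $z$ with $dt=w^2dz$, where $w>0$. Then $d\hat B=w\,d\hat W$ for a Brownian motion $\hat W$ in the clock $z$. Primes denote derivatives in $z$.

### 2.3 Linear rules

Put
$$w^\circ(z)=z^{2k-1}e^{-z},\qquad \omega(z)=\frac{N}{1+Nz},\qquad \gamma(z)=\frac1z-\omega(z)=\frac1{z(1+Nz)} .$$
For a function $v$ on $(0,\infty)$ define
$$T_v(z)=\int_z^\infty v(s)^2ds,\qquad D_v(z)=\int_z^\infty (s-2k)\,v(s)\,ds,\qquad A_v(z)=\int_z^\infty\frac{v(s)}s\,ds,$$
$$\kappa_v=\frac{D_v}z-v,\qquad R_v=\frac{A_v}N-\frac\gamma2\,(D_v+z^2A_v).$$
A *schedule* is a positive, locally Lipschitz $v$ that equals a constant multiple of $w^\circ$ for large $z$ and has $D_v>0$ everywhere. Using $\gamma'=-\gamma(2/z-\gamma)$ and $(z^2\gamma)'=\omega^2/N^2$, we find
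$$R_v'=\kappa_v\gamma-\tfrac12D_v\gamma^2-\tfrac12A_v\,\omega^2/N^2.\tag{2.2}$$
For $v=w^\circ$ we write $T^\circ,D^\circ,A^\circ,R^\circ$. Here $D^\circ=z^{2k}e^{-z}$, so $\kappa_{w^\circ}=0$, and $R^\circ$ is positive and decreasing.

The *linear rule* with schedule $v$ starts from a given clock value and a given vector $M\in\mathbb R^N$, and is defined by
$$dt=v^2dz,\qquad dX^j=v\,(S_j-M_j)\,dz,\qquad dM=\frac{\mathbf 1}{ND_v}\,dY,\qquad P=\mathbf 1^\top M.\tag{2.3}$$
Started at $z$, it can run for calendar time $T_v(z)$.

Throughout the paper, when insider $i$ has conditional mean $\hat S$, we write
$$y=\hat S-M,\qquad u=\mathbf 1^\top y,\qquad \ell=\ell_i^\top y .$$
Thus $u$ is her estimate of $V-P$. For $\Omega>0$ let $\Omega_s=(\Omega^{-1}+s-z)^{-1}$, and set
$$\tilde R_v(z,\Omega)=\frac12\int_z^\infty\Big[D_v\Big(\Omega_s-\frac v{D_v}\Big)^2+\frac{A_v\Omega_s^2}{N^2}\Big]ds,$$
$$J_v(z,y,\Omega)=\tfrac12D_vu^2+\tfrac12A_v\ell^2+\tilde R_v(z,\Omega)\ \ge0 .$$
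We abbreviate $\tilde R_v(z)=\tilde R_v(z,\omega(z))$. Since $\omega-v/D_v=\kappa_v/D_v-\gamma$, equation (2.2) gives
$$\tilde R_v(z)=R_v(z)+\int_z^\infty\frac{\kappa_v^2}{2D_v}\,ds.\tag{2.4}$$

**Lemma 2.3.** Suppose that from some stopping time on the price and the insiders $j\neq i$ follow (2.3), and that the belief of insider $i$ is Gaussian at that time. Let $\Omega$ be her conditional variance of $V$. Then, for each of her admissible strategies, $J_v(z,y,\Omega)+\int u\,dX^i$ is a local supermartingale in her filtration from that time on.

*Proof.* We have $\sum_{j\ne i}y_j=ku-\ell$. Section 2.2 therefore gives $\Omega'=-\Omega^2$ and
$$dY=dX^i+v\,(ku-\ell)\,dz+v\,d\hat W,\qquad du=\Omega\,d\hat W-\frac{dY}{D_v},\qquad d\ell=-\frac\Omega N\,d\hat W .$$
In Itô's formula the terms in $dX^i$ cancel, and the second-order terms cancel against the derivative of $\tilde R_v$. The remaining drift is
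$$\tfrac12v(2k-z)u^2-vu\,(ku-\ell)-\frac{v\ell^2}{2z}=-\frac v{2z}(\ell-zu)^2\le0.\qquad\square$$

### 2.4 The linear equilibrium and enforceable schedules

Let
$$\bar\Pi(z)=(N-1)\Big(I-\frac{\mathbf 1\mathbf 1^\top}N\Big)+z\,\mathbf 1\mathbf 1^\top,\qquad z_0=\frac{k\,(1-\rho)}{1+(N-1)\rho}.\tag{2.5}$$
Signals with precision matrix $\bar\Pi(z_0)$ have correlation $\rho$ and $\operatorname{Var}V=1/z_0$.

Suppose that such insiders trade $dX^j=w\,(S_j-M_j)\,dz$ in the clock $dt=w^2dz$, where $M$ is the public conditional mean of $S$. Then the public precision at clock value $z$ is $\bar\Pi(z)$, the horizon is $T_w(z_0)$, and each insider earns $A_w(z_0)/N$. In the normalization of Section 1 this profit is
$$\pi(w)=\frac{\sqrt{z_0}\,A_w(z_0)}{N\sqrt{T_w(z_0)}} .$$
The equilibrium of [3] is the rule (2.3) with $v=w^\circ$, started at $z_0$ and $M=0$; see also [7, Sec. 3]. Its profit per insider is $\pi^\circ=\pi(w^\circ)$.

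**Definition 2.4 (Enforceable schedules).** A schedule $w$ is *enforceable from $z_0$* if $w+N\kappa_w>0$ on $[z_0,\infty)$, and for every $z\ge z_0$ there is a schedule $v$ with
$$T_v(z)>T_w(z),\qquad D_v(z)<D_w(z),\qquad A_v(z)<A_w(z),\qquad \tilde R_v(z)<R_w(z).$$

These inequalities say that some linear rule lasts long enough and is strictly worse for an insider than continuing with $w$. Lemma A.1 shows that $w^\circ$ itself is enforceable from every $z_0$.

## 3 Equilibria with a mean-reverting public trading component

We first explain the form of the equilibria. This leads to Theorem 3.2 (verification) and Theorem 3.3 (existence).

Let $\Pi(z_0)$ be the prior precision of $S$, and let $\varphi:[z_0,\infty)\to\mathbb R^N$ be deterministic and locally Lipschitz. Define
$$\Pi'=\varphi\varphi^\top,\qquad\Sigma=\Pi^{-1},\qquad\Lambda=\Sigma\varphi,\qquad\lambda=\mathbf 1^\top\Lambda,\qquad C=\Sigma\mathbf 1,\qquad\varphi_{-i}=\varphi-\varphi_ie_i .$$
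Then $\Sigma'=-\Lambda\Lambda^\top$ and $C'=-\lambda\Lambda$. We assume that all $C_i>0$. We look for rules of the form
$$\begin{gathered}dt=w^2dz,\qquad dX^i=w\varphi_i\,(S_i-M_i)\,dz+dH^i,\\ w\,dW=dY-\sum_jdH^j,\qquad dM=\Lambda\,dW,\qquad P=\mathbf 1^\top M,\end{gathered}\tag{3.1}$$
where $M(z_0)=0$, and $w$ and the $H^i$ depend only on the history of $Y$.

Our candidate for the continuation value of insider $i$ is
$$J^i=\tfrac12y^\top Q^iy+\kappa_i\,x\,u+R^i+\eta^i,\tag{3.2}$$
where $Q^i$ is a symmetric matrix and $x,\eta^i$ are public processes. Her trading rate is unbounded, so it must drop out of the drift of $J^i+\int u\,dX^i$. For this we require the second of the relations
$$Q^i\Sigma e_i=a^i,\qquad Q^i\Lambda=(w+\kappa_i)\mathbf 1 .\tag{3.3}$$
The first relation defines $a^i$, and together they give $w+\kappa_i=\Lambda^\top a^i/C_i$.

The remaining drift will be $-\frac12y^\top\mathcal N^iy$, where
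$$\mathcal N^i=w\,(\mathbf 1\varphi_{-i}^\top+\varphi_{-i}\mathbf 1^\top)-(Q^i)'.$$
In equilibrium $y$ is a multiple of $\Sigma e_i$, so we need $\mathcal N^i\Sigma e_i=0$. Given (3.3), this is equivalent to the first equation of the linear system
$$\begin{aligned}(a^i)'&=-\frac{\Lambda_i}{C_i}(\Lambda^\top a^i)\,\mathbf 1+w\big[C_i\varphi_{-i}+(e_i^\top\Sigma\varphi_{-i})\mathbf 1\big],\\ (U^i)'&=-w\varphi_iC_i .\end{aligned}\tag{3.4}$$
The second equation tracks the expected profit $U^i$ that is still owed to insider $i$. We set
$$R^i=U^i-\frac{e_i^\top\Sigma a^i}{2\Sigma_{ii}} .$$

In the linear equilibrium $\kappa_i=0$. Otherwise the continuation value acquires the martingale part $\eta^i=\int\kappa_i\lambda x\,dW$. We keep this *error* small by making $x$ revert rapidly to zero. Divide the clock into *stages* $I_m=[z_m,z_{m+1}]$, where $z_m=z_0+m$. Given $\delta\in(0,1)$ and radii $r_m>0$, define on $I_m$
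$$\begin{aligned}dx&=dW-h\,dz,\qquad h=\frac{K_m\,x}{(\delta^2-x^2)\,g^2},\qquad g=1-\frac{|\eta|^2}{r_m^2},\\ dH^i&=\kappa_i\,dW-d(\kappa_ix)=(\kappa_ih-\kappa_i'x)\,dz,\\ d\eta^i&=\kappa_i\lambda\big[\tfrac12d(x^2)+(xh-\tfrac12)\,dz\big].\end{aligned}\tag{3.5}$$
The process $x$ starts at $0$ and is continuous across stages, while $\eta$ restarts at $0$ in each stage. Integrals of Lipschitz functions against continuous paths are defined by integration by parts. When $Y$ is a semimartingale with quadratic variation $t$, the last line reads $d\eta^i=\kappa_i\lambda x\,dW$.

The error left at the end of one stage is added to $U$, and must be paid out during the next stage by adjusting $w$. Symmetric trading cannot do this. If $\varphi=\mathbf 1$, then $a^i_i-a^i_j-U^i$ is constant for $j\ne i$, whatever $w$ is. We will therefore let $\varphi$ oscillate slightly around $\mathbf 1$.

**Definition 3.1 (Plans).** A *plan* consists of $\Pi(z_0)$, $\varphi$, $\delta$, radii $(r_m)_{m\ge-1}$, and the following data.

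- For each $m\geq0$ and each *incoming error* $\bar\eta\in\mathbb R^N$ with $|\bar\eta|<r_{m-1}$, Lipschitz functions $w>0$, $a^i$, $U^i$, $Q^i$, $\kappa_i$ on $I_m$. They satisfy (3.3)–(3.4) and depend measurably on $\bar\eta$.
- A piecewise constant family of schedules $(v_z)_{z\ge z_0}$.

The stages fit together as follows. The endpoint values of $w,a^i,Q^i$ do not depend on $\bar\eta$ and agree for adjacent stages. There are fixed vectors $U_m$ such that in stage $m$ we have $U(z_m)=U_m+\bar\eta$ and $U(z_{m+1})=U_{m+1}$. Finally, $\int_{I_m}w^2dz$ does not depend on $\bar\eta$, and these integrals have a finite sum $T$.

A plan and a fixed incoming error for stage $0$ generate rules in the following way. Let $c_m$ be the supremum of $|\kappa||\lambda|/r_m$ over $I_m$ and all incoming errors, and put
$$K_m=2+8c_m+28c_m^2 .$$
Use (3.1) and (3.5), taking the terminal value of $\eta$ in each stage as the incoming error of the next. If $(x,\eta)$ leaves every compact subset of $\{|x|<\delta,\ |\eta|<r_m\}$ as the clock approaches some $\zeta\in I_m$, we say that the *alarm* sounds at $\zeta$. From then on use the linear rule with schedule $v_\zeta$, started from $\zeta$ and the limiting value of $M$.

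Let $\Omega^i=\mathbf 1^\top\Sigma\mathbf 1-C_i^2/\Sigma_{ii}$.

**Theorem 3.2 (Verification).** Consider a plan such that, for all $i$ and $m$, all incoming errors and all $z\in I_m$:

- (a) $w+\kappa_i>0$ and $w+\sum_j\kappa_j>0$;
- (b) $\mathcal N^i$ is positive semidefinite (for almost every $z$);
- (c) $T_{v_z}(z)$ is at least the remaining calendar time, and $J^i\ge J_{v_z}(z,y,\Omega^i)$ for all $y\in\mathbb R^N$, $|x|\le\delta$ and $|\eta|\le r_m$.

Suppose also that

- (d) the suprema of $|U|+w|\varphi|+K_m(|\kappa|+|\kappa'|)$, taken over $I_m$ and all incoming errors, are summable in $m$.

Then, for each $\bar\eta$ with $|\bar\eta|<r_{-1}$, the generated rules form an equilibrium of the market with prior precision $\Pi(z_0)$ and horizon $T$. Its profit vector is $U_0+\bar\eta$.

Let $\mathcal E\subset\mathbb R^N$ be the set of equilibrium profit vectors of the model in Section 1.

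**Theorem 3.3 (Existence).** Let $N\ge2$ and $\rho\in(-\frac1{N-1},1)$, and let $z_0$ be given by (2.5). If the schedule $\bar w$ is enforceable from $z_0$, then every neighbourhood of $\pi(\bar w)\mathbf 1$ contains an open ball of points of $\mathcal E$.

The proofs are given in Sections 3.1 and 3.2.

**Corollary 3.4 (Non-uniqueness).** For all such $N$ and $\rho$ there is an open interval containing $\pi^\circ$ such that, for each $\pi$ in this interval, $\pi\mathbf 1$ is a limit of interior points of $\mathcal E$. In particular, there is a continuum of equilibria in which every insider earns more than $\pi^\circ$, and a continuum in which every insider earns less.

*Proof.* Take $\psi_j$ from Lemma A.1 with $j\ge\max(j_*,z_0)$, and let $\bar w=w^\circ+\varepsilon\psi_j$. On $[j+1,\infty)$ all quantities in Definition 2.4 are those of $w^\circ$. On $[z_0,j+1]$ they converge uniformly to those of $w^\circ$ as $\varepsilon\to0$. By Lemma A.1(II), $\bar w$ is therefore enforceable for small $|\varepsilon|$.

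By Lemma A.1(I), $A_{\bar w}(z_0)$ does not depend on $\varepsilon$, while $T_{\bar w}(z_0)$ has a positive derivative at $\varepsilon=0$. Hence $\pi(\bar w)$ covers an interval around $\pi^\circ$, and Theorem 3.3 applies. $\square$

**Remark 3.5.** Along a deviation that sounds the alarm, the other insiders' cumulative orders are continuous but may have infinite variation just before the alarm. The proof shows that these deviations are unprofitable as well. The results therefore hold whether or not one regards them as feasible.

### 3.1 Proof of Theorem 3.2

*Step 1: the rules form a profile.* Let $\mathcal J$ be empty, or contain all insiders, or all but one. The empty set corresponds to defining the rules for a given path $Y$. Put $\kappa_*=\sum_{j\notin\mathcal J}\kappa_j$, so that $w+\kappa_*>0$ by (a). Before the alarm, (2.1) and (3.1) give
$$w\,dW=d\xi+w\sum_{j\in\mathcal J}\varphi_j(s_j-M_j)\,dz-(\kappa_*h-\kappa_*'x)\,dz,\tag{3.6}$$
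or equivalently
$$(w+\kappa_*)\,dW=d\xi+w\sum_{j\in\mathcal J}\varphi_j(s_j-M_j)\,dz+d(\kappa_*x).\tag{3.7}$$
Take as unknowns $x-\int d\xi/w$, $M-\int\Lambda\,d\xi/w$ and $\eta^i-\frac12\kappa_i\lambda x^2$. Then (3.5)–(3.6) is an ordinary differential equation that is locally Lipschitz in the unknowns. In each stage it has a unique maximal solution, which is measurable and non-anticipative in the data.

Since $|x|<\delta$, equation (3.7) and Gronwall's lemma show that $M$ is bounded in each stage. So the solution can end only by an alarm.

Suppose the alarm sounds at $\zeta$. By (3.6),
$$dx=dF-(1+\kappa_*/w)\,h\,dz,$$
where $F$ extends continuously to $\zeta$. The function $h$ has the sign of $x$. Thus $x$ cannot make infinitely many upcrossings of an interval in $(0,\delta)$, nor infinitely many downcrossings of an interval in $(-\delta,0)$. It follows that $x$ has a limit at $\zeta$. By (3.7), so do $W$, $M$ and all $H^j$ and $X^j$.

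After the alarm the equations are linear, and by (c) they are defined up to time $T$. Hence the rules are well defined and (2.1) is uniquely solvable.

*Step 2: the equilibrium path.* Let all insiders follow the rules, and stop first when $(x,\eta)$ leaves a compact subset of its domain. By Section 2.2 the public conditional law of $S$ is Gaussian with covariance $\Sigma$. Its mean $\hat M$ satisfies $d(\hat M-M)=-\Lambda\varphi^\top(\hat M-M)\,dz$, so $\hat M=M$. Consequently $W$ is a Brownian motion in the public filtration, in the clock $z$.

In stage $m$, the drift of $g^{-2}$ is at most $14c_m^2x^2/g^4$, and its covariation rate with $x^2$ is at most $8c_mx^2/g^4$. Also $xh\ge K_mx^2/g^2$. Therefore $\Psi=(1+x^2)/g^2$ has drift at most
$$\frac1{g^2}+(28c_m^2+8c_m-2K_m)\frac{x^2}{g^4}\le\Psi .$$
Since $K_m\ge2$, the process $-\log(\delta^2-x^2)$ has drift at most
$$\frac{\delta^2-3x^2}{(\delta^2-x^2)^2}\le\frac3{\delta^2}.$$
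Both processes are non-negative, and their sum is unbounded if the alarm sounds. By optional stopping, the alarm almost surely does not sound. In particular prices are rational and the trading rates are locally bounded.

Itô's formula for $x^2$ gives $\mathbb E\int_{I_m}xh\,dz\le1$. The bound on the drift of $\Psi$ gives $\mathbb E\Psi\le2e$ on $I_m$. Distinguishing the cases $|x|\ge\delta/2$ and $|x|<\delta/2$, we have $|h|\le(2xh+K_m\Psi)/\delta$. Hence
$$\mathbb E\int_{I_m}|h|\,dz\le7K_m/\delta .$$
The public conditional second moments of $S-M$ are bounded, so (d) yields the integrability required in Definition 2.2.

The public component $H^i$ earns nothing on average. The expected profit of insider $i$ in stage $m$ is therefore
$$\mathbb E\int_{I_m}w\varphi_iC_i\,dz=U^i_m-U^i_{m+1}+\mathbb E\,\bar\eta^i ,$$
where $\bar\eta$ is the incoming error of that stage. For $m\ge1$ this error is the terminal value of a bounded martingale started at $0$, so it has mean zero. Since $U_m\to0$, the total profit is $U^i(z_0)$.

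*Step 3: deviations.* Let insider $i$ use any admissible strategy. Before the alarm, her precision matrix for the other signals is the corresponding block of $\Pi$. Her covariance of $S$ is therefore $\Sigma-\Sigma e_ie_i^\top\Sigma/\Sigma_{ii}$, and her variance of $V$ is $\Omega^i$.

Let $\hat W$ be her innovation, and put $\Theta=W-\hat W$ and $\nu=\Lambda_i\Sigma e_i/\Sigma_{ii}$. Section 2.2 and (3.1) give
$$dX^i=dH^i+w\,d\Theta-w\,\varphi_{-i}^\top y\,dz,\qquad dy=-\nu\,d\hat W-\Lambda\,d\Theta .$$
In particular $\Theta$ is locally of finite variation. Using (3.3) and (3.5), and omitting local martingale terms, we obtain
$$\begin{aligned}d\big(\tfrac12y^\top Q^iy\big)&=\tfrac12\big[y^\top(Q^i)'y+\nu^\top Q^i\nu\big]dz-(w+\kappa_i)\,u\,d\Theta,\\ d(\kappa_ixu)&=u\,(\kappa_i\,d\Theta-dH^i)-\kappa_i\lambda x\,d\Theta-\kappa_i\mathbf 1^\top\nu\,dz,\\ d\eta^i&=\kappa_i\lambda x\,d\Theta .\end{aligned}$$
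By (3.4), $(e_i^\top\Sigma a^i)'=-2\kappa_i\Lambda_iC_i-2w\varphi_iC_i\Sigma_{ii}$. Together with $\Sigma_{ii}'=-\Lambda_i^2$, this gives
$$(R^i)'=\kappa_i\mathbf 1^\top\nu-\tfrac12\nu^\top Q^i\nu .$$
Adding these identities, we find
$$dJ^i+u\,dX^i=-\tfrac12y^\top\mathcal N^iy\,dz+d(\text{local martingale}).$$
By Definition 3.1, $J^i$ is continuous across stages. By (b), $J^i+\int u\,dX^i$ is thus a local supermartingale before the alarm. By (c), $J^i\ge0$.

If the alarm sounds at $\zeta$, then $M$ converges by Step 1. By martingale convergence and continuity of $Y$, the insider's belief converges to her belief at $\zeta$, which is therefore Gaussian. Condition (c) at $z=\zeta$ gives
$$\liminf_{z\uparrow\zeta}J^i\ \ge\ J_{v_\zeta}\big(\zeta,y(\zeta),\Omega^i(\zeta)\big).$$
After the alarm Lemma 2.3 applies.

Choose stopping times $\sigma_n\uparrow T$, each bounded away from $T$, such that $\int_0^{\sigma_n}(1+|u|)|\theta|\,dt$ is bounded. Localize before and after the alarm and apply Fatou's lemma, using $J^i\ge0$ and $J_v\ge0$. This gives
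$$\mathbb E\,G_{\sigma_n}=\mathbb E\int_0^{\sigma_n}u\,dX^i\le\mathbb E\,J^i(z_0).$$
At $z_0$ we have $x=0$, $\eta=0$ and $y=S_i\Sigma e_i/\Sigma_{ii}$. Hence $\mathbb E\,J^i(z_0)=U^i(z_0)$. A final application of Fatou's lemma shows that the payoff is at most $U^i(z_0)$. $\square$

### 3.2 Proof of Theorem 3.3

Write $D,A,R,\bar\kappa$ for the functions associated with $\bar w$. The construction depends on a large integer $L$. On stage $m$ put
$$n=m+2,\qquad\varepsilon_m=n^{-L},\qquad\bar w_m=\bar w(z_m).$$
We write $F\lesssim G$ if $|F|\le n^cG$ on $I_m$, where $c$ does not depend on $m$, on large $L$, or on the incoming error. Since $n\ge2$, this notation absorbs constants. For fixed $c$, the numbers $n^c\varepsilon_m$ tend to $0$ uniformly in $m$ as $L\to\infty$.

The schedule $\bar w$ is eventually a multiple of $w^\circ$. Hence
$$\bar w,\ \bar w',\ D,\ A\lesssim\bar w_m,\qquad \bar w_m\lesssim\min(\bar w,\,D,\,A,\,\bar w+N\bar\kappa),$$
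and $\int_z^\infty s^c\,\bar w(s)\,ds\lesssim\bar w_m$ for each fixed $c$.

*Step 1: the symmetric solution.* For $\varphi=\mathbf 1$ and $\Pi=\bar\Pi$ we have
$$\bar\Lambda=\bar C=\frac{\mathbf 1}{Nz},\qquad\bar\Sigma e_i=\frac{\ell_i}{N-1}+\frac{\mathbf 1}{N^2z},\qquad\frac{\bar C_i^2}{\bar\Sigma_{ii}}=\gamma .$$
Let $E_i$ be the orthogonal projection onto $\{\mathbf 1,e_i\}^\perp$, and set
$$\bar Q^i=D\,\mathbf 1\mathbf 1^\top+A\,(\ell_i\ell_i^\top+E_i),\qquad\bar a^i=\bar Q^i\bar\Sigma e_i,\qquad\bar U^i=A/N .$$
Then $\bar Q^i\bar\Lambda=(D/z)\mathbf 1=(\bar w+\bar\kappa)\mathbf 1$. Since $\mathbf 1-e_i=k\mathbf 1-\ell_i$, we get
$$\bar{\mathcal N}^i=\frac{\bar w}z\big[(\ell_i-z\mathbf 1)(\ell_i-z\mathbf 1)^\top+E_i\big].\tag{3.8}$$
This matrix annihilates $\bar\Sigma e_i$, and its other $N-1$ eigenvalues are at least $\bar w/(2z)$. So (3.3)–(3.4) hold, with $\kappa_i=\bar\kappa$, $R^i=R$ and $\Omega^i=\omega$.

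*Step 2: breaking the symmetry.* Take the function $b$ from Lemma B.1, and put
$$\varphi=\mathbf 1+\varepsilon_mb(z-z_m)\ \text{ on }I_m,\qquad\mu_m=\sum_{j\ge m}\varepsilon_j^2,\qquad\Pi(z_0)=(1-\mu_0)\bar\Pi(z_0).$$
The signals still have correlation $\rho$. The moment conditions on $b$ give
$$\Pi(z_m)=\bar\Pi(z_m)-\mu_m\bar\Pi(z_0).\tag{3.9}$$
As $\mu_m\le\varepsilon_m$, the functions $\Sigma,\Lambda,C$ and their derivatives differ from their symmetric counterparts by $\lesssim\varepsilon_m$. In particular $C_i>0$ and $1/C_i\lesssim1$ for large $L$.

Write (3.4) as
$$Z'=\mathcal AZ+w\,\mathcal B,\qquad Z=(a^1,\dots,a^N,U)\in\mathbb R^d,\quad d=N^2+N.$$
Let $\Phi(z,s)$ be the transition matrix of the homogeneous equation. It fixes $U$. Using $C_i'=-\lambda\Lambda_i$, one checks that it acts on the $i$-th block by
$$a\ \longmapsto\ a+C_i(z)\Big(\int_z^s\frac{\Lambda_i\,\Lambda^\top a}{C_i^2}\Big)\mathbf 1 .\tag{3.10}$$
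Thus $\Phi(z,s)$ grows at most polynomially in $\max(z,s)$.

The symmetric solution $\bar Z$ has residual $\varrho=\mathcal A\bar Z+\bar w\mathcal B-\bar Z'\lesssim\varepsilon_m\bar w_m$. Hence
$$Z^*(z)=\bar Z(z)-\int_z^\infty\Phi(z,s)\varrho(s)\,ds$$
solves (3.4) with $w=\bar w$, and $Z^*-\bar Z\lesssim\varepsilon_m\bar w_m$. Let $U_m$ be the $U$-component of $Z^*(z_m)$.

*Step 3: paying out the errors.* On $I_m$ define
$$f(z)=\Phi(z_m,z)\mathcal B(z),\qquad\chi(z)=(z-z_m)(z_{m+1}-z),\qquad\Gamma_m=\int_{I_m}\chi\,ff^\top dz .$$
We have $f,f'\lesssim1$. By Lemma B.2, $\Gamma_m$ is invertible, and for fixed $L$ the norm of $\Gamma_m^{-1}$ is at most a power of $n$. For an incoming error $\bar\eta$ put
$$w_1=-\chi\,f^\top\Gamma_m^{-1}(0,\bar\eta).$$
Take $r_{m-1}=n^{-c_L}\bar w_m$. Choose $c_L$ so large that, for all $m$, we have $r_m\le\varepsilon_m\bar w_m$, and $|w_1|+|w_1'|\le\varepsilon_m^3\bar w_m$ whenever $|\bar\eta|<r_{m-1}$.

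We must also fix the calendar length of the stage. Let $\psi$ be $\chi$ times a polynomial of degree at most $2d+1$, chosen to have norm one in $L^2(I_m)$ and to be orthogonal to $\bar w$ and to all components of $f$ and $\chi f$. This is possible because there are only $2d+1$ orthogonality conditions. The functions $\psi$ and $\psi'$ are bounded by a constant that depends only on $d$. Define
$$w=\bar w+w_1+\Big(\varepsilon_m^2\bar w_m^2-\int_{I_m}(2\bar ww_1+w_1^2)\,dz\Big)^{1/2}\psi .$$
For large $L$ the expression under the root lies in $[0,2\varepsilon_m^2\bar w_m^2]$. By construction $w=\bar w$ at the endpoints of $I_m$, and
$$\int_{I_m}w^2dz=\int_{I_m}\bar w^2dz+\varepsilon_m^2\bar w_m^2,\qquad\int_{I_m}f\,(w-\bar w)\,dz=-(0,\bar\eta).$$
Let $Z$ solve (3.4) with this $w$, starting from $Z^*(z_m)+(0,\bar\eta)$. The last identity gives $Z(z_{m+1})=Z^*(z_{m+1})$. Moreover $w-\bar w$, $Z-\bar Z$ and their derivatives are $\lesssim\varepsilon_m\bar w_m$.

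Set $\kappa_i=\Lambda^\top a^i/C_i-w$. The same bound then holds for $\kappa_i-\bar\kappa$ and its derivative, and for $R^i-R$. Hence $w>0$ and condition (a) hold for large $L$.

*Step 4: the matrices $Q^i$.* Let $F=[\Sigma e_i,\Lambda]$, an $N\times2$ matrix. In the symmetric case $\det F^\top F=k/(N(N-1)^2z^2)$. So $F^+=(F^\top F)^{-1}F^\top$ and its derivative are $\lesssim1$. Put
$$\Delta=[a^i,(w+\kappa_i)\mathbf 1]-\bar Q^iF .$$
The definition of $\kappa_i$ makes $F^\top\Delta$ symmetric. Therefore
$$Q^i=\bar Q^i+\Delta F^++(\Delta F^+)^\top-(F^+)^\top F^\top\Delta F^+$$
is symmetric and satisfies (3.3). Its endpoint values match as required in Definition 3.1.

Both $Q^i-\bar Q^i$ and its derivative are $\lesssim\varepsilon_m\bar w_m$, and hence so is $\mathcal N^i-\bar{\mathcal N}^i$. By (3.8), $\mathcal N^i$ has $N-1$ positive eigenvalues when $L$ is large. Its remaining eigenvalue is zero, because (3.3)–(3.4) give $\mathcal N^i\Sigma e_i=0$. This proves (b).

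*Step 5: the remaining conditions.* Take $v_z$ from Lemma A.2. That lemma, the estimates above and $\Omega^i-\omega\lesssim\varepsilon_m$ give a constant $c$, independent of $L$ and $\delta$, such that
$$J^i-J_{v_z}(z,y,\Omega^i)\ \ge\ (n^{-c}-n^c\varepsilon_m)\,\bar w_m\,(1+|y|^2)-\delta\,|\bar\kappa|\,|u|$$
for $|x|\le\delta$ and $|\eta|\le r_m$. The function $\bar\kappa$ vanishes for large $z$. So the right-hand side is non-negative if $\delta$ is small and $L$ is large.

The remaining calendar time differs from $T_{\bar w}(z)$ by $\lesssim\varepsilon_m\bar w_m^2$. By Lemma A.2 it is below $T_{v_z}(z)$ for large $L$. This proves (c).

For fixed $L$, the constants $K_m$ grow polynomially in $m$, while $\bar w_m$ decays exponentially. This proves (d).

By Theorem 3.2, every point of the ball with centre $U_0$ and radius $r_{-1}$ is an equilibrium profit vector. As $L\to\infty$,
$$U_0\to\frac{A(z_0)}N\mathbf 1,\qquad T\to T_{\bar w}(z_0),\qquad\operatorname{Var}V\to\frac1{z_0}.$$
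Rescaling to $T=\operatorname{Var}V=1$ completes the proof. $\square$

## 4 A case study of highly correlated signals

By (2.5), $z_0$ is of order $1-\rho$ as $\rho\uparrow1$. Since $T^\circ(0+)<\infty$ and $A^\circ(z_0)=\int_{z_0}^\infty z^{2k-2}e^{-z}dz$, the linear profit satisfies
$$\pi^\circ\asymp(1-\rho)^{1/2}\quad(N\ge3),\qquad\pi^\circ\asymp(1-\rho)^{1/2}\log\frac1{1-\rho}\quad(N=2).$$
This is the rat race of [3, 11]. Other equilibria slow it down considerably.

**Theorem 4.1.** Let $N\ge2$ and $\frac12-\frac1N<\alpha<\frac12$. There is $c>0$ such that, for all $\rho<1$ sufficiently close to $1$, some equilibrium gives every insider at least $c\,(1-\rho)^\alpha$. The ratio of this profit to $\pi^\circ$ tends to infinity as $\rho\uparrow1$.

*Proof.* Put $p=\alpha+\frac12\in(k,1)$ and $\vartheta_0=p/(2k)\in(\frac12,1)$. For a small $z_*>0$, choose a Lipschitz function $\vartheta$ with values in $[\vartheta_0,1]$ that equals $\vartheta_0$ on $(0,z_*/2]$ and $1$ on $[z_*,\infty)$. Define $D$ and $w$ by
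$$D'=\vartheta\,\frac{2k-z}z\,D,\qquad D=D^\circ\ \text{ on }[z_*,\infty),\qquad w=\frac{\vartheta D}z .$$
Then $w$ is a schedule with $D_w=D$ and $\kappa_w=(1-\vartheta)D/z\ge0$. On $(0,z_*]$ we have
$$1\le D/D^\circ\asymp(z_*/z)^{2k-p},\tag{4.1}$$
with constants independent of $z_*$.

We claim that, uniformly on $(0,z_*]$ as $z_*\downarrow0$,
$$T_w\le(1+o(1))\,T^\circ,\qquad A_w\ge(1-o(1))\,A^\circ,\qquad R_w\ge(1-o(1))\,R^\circ.\tag{4.2}$$
Since $2p>1$, (4.1) gives $\int_0^{z_*}w^2dz=O(z_*^{4k-1})$. This proves the first bound.

For the other two, let $c_0=\vartheta_0-\frac12$. For small $z_*$ and $z\le z_*$, equation (2.2) gives
$$-R_w'\ge\tfrac12D\gamma^2\big[1-2(1-\vartheta)(1+Nz)\big]\ge\tfrac12c_0D\gamma^2 .$$
Consequently
$$(A_w-A^\circ)(z)=\int_z^{z_*}\frac{\vartheta D-D^\circ}{s^2}\,ds,\qquad(R_w-R^\circ)(z)\ge\frac12\int_z^{z_*}\big[(c_0D-D^\circ)\gamma^2-A^\circ\big]ds .$$
By (4.1), $\vartheta D-D^\circ$ and $c_0D-D^\circ$ are non-negative below a fixed fraction of $z_*$. So both differences are at least
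$$-O(z_*^{2k-1})-\int_0^{z_*}A^\circ\,ds .$$
If $N\ge3$, this bound tends to $0$. If $N=2$, it stays bounded while $A^\circ(z_*)$ and $R^\circ(z_*)$ tend to infinity. As $A^\circ$ and $R^\circ$ are positive and decreasing, (4.2) follows.

The margins in Lemma A.1(II) are uniform near $0$. Hence (4.1)–(4.2) let us fix $z_*$ so that $w$ is enforceable from every $z_0>0$. For this $w$ we have $T_w(0+)<\infty$ and $A_w(z_0)\asymp z_0^{p-1}$ as $z_0\downarrow0$. Thus $\pi(w)\asymp(1-\rho)^\alpha$, and Theorem 3.3 gives the result. $\square$

**Example 4.2.** For two insiders, $w^\circ=e^{-z}$ and $z_0=\frac{1-\rho}{2(1+\rho)}$. The total linear profit is
$$2\pi^\circ=\sqrt{2z_0}\,e^{z_0}\int_{z_0}^\infty\frac{e^{-z}}z\,dz .$$
For independent signals this is about $0.92$, and Corollary 3.4 gives equilibria on both sides of that value. As $\rho\uparrow1$, Theorem 4.1 shows that the supremum of equilibrium total profits is eventually larger than every fixed positive power of $1-\rho$.

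## Appendix A: Results for schedules

Fix a smooth function $\chi_0\ge0$, not identically zero, with compact support in $(0,1)$. For integers $j$ let $\psi_j(z)=z\,\chi_0'''(z-j)$.

**Lemma A.1.** There are $j_*\ge3$ and $c>0$ such that the following hold for all $j\ge j_*$.

(I) $\int\psi_j\,z^{-1}dz=\int(z-2k)\,\psi_j\,dz=0$ and $\int\psi_jw^\circ dz\ge j^{-c}w^\circ(j)$.

(II) There is a schedule $v\le2w^\circ$ with
$$T_v\ge(1+j^{-c})\,T^\circ,\qquad(D_v,A_v,\tilde R_v)\le(1-j^{-c})\,(D^\circ,A^\circ,R^\circ)$$
componentwise on $[j-1,j]$. For $j=j_*$ these inequalities hold on all of $(0,j_*]$.

*Proof.* (I) The first two integrals vanish because $\chi_0'''$ annihilates quadratic polynomials. The third equals $-\int\chi_0(z-j)\,(D^\circ)'''(z)\,dz$, and $-(D^\circ)'''/D^\circ\to1$ at infinity.

(II) Let $\tilde v=w^\circ+\varepsilon\,w^\circ(j)\psi_j$ with $0<\varepsilon\le j^{-c_1}$. If $c_1$ is large, then $\tilde v$ and $D_{\tilde v}$ are within a factor $2$ of $w^\circ$ and $D^\circ$.

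By (I), the functions $D_{\tilde v},A_{\tilde v},R_{\tilde v}$ equal $D^\circ,A^\circ,R^\circ$ on $(0,j]$. The function $\kappa_{\tilde v}$ is supported in $[j,j+1]$, where it is $O(j\varepsilon w^\circ(j))$. On the range in question $T^\circ=O(w^\circ(j)^2)$, and by (2.2), $R^\circ$ is at least a constant times $j^{-3}w^\circ(j)$. For $j=j_*$ we use here that $T^\circ(0+)<\infty$.

Hence (I) and (2.4) give a constant $c_2\ge c_1$ such that, on that range,
$$T_{\tilde v}\ge(1+j^{-c_2}\varepsilon)\,T^\circ,\qquad\tilde R_{\tilde v}\le(1+j^{c_2}\varepsilon^2)\,R^\circ .$$
Take $\varepsilon=j^{-2c_2}/10$ and $\varepsilon'=j^{-c_2}\varepsilon$. The two factors become $1+\varepsilon'$ and $1+\varepsilon'/10$.

Now let $v=(1-\varepsilon'/4)\tilde v$. The quantity $T_v$ is homogeneous of degree two in $v$, and $D_v,A_v,\tilde R_v$ are homogeneous of degree one. So the required inequalities hold with margin $\varepsilon'/8$, which is at least $j^{-c}$ for a suitable $c$. $\square$

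**Lemma A.2.** Let $\bar w$ be enforceable from $z_0$, and use the notation of Section 3.2. There is a piecewise constant family $v=v_z$ such that, at the point $z\in I_m$,
$$\bar w_m^2\lesssim T_v-T_{\bar w},\qquad\bar w_m\lesssim\min\big(D-D_v,\ A-A_v,\ R-\tilde R_v\big),$$
and $\tilde R_v(z,\Omega)-\tilde R_v(z)\lesssim\bar w_m\,|\Omega-\omega(z)|$ for $0<\Omega\le2N$.

*Proof.* For large $z$, $\bar w$ is a multiple of $w^\circ$. There we use the same multiple of the schedules from Lemma A.1(II). The remaining interval is compact, and the inequalities in Definition 2.4 are strict and involve continuous functions of $z$. So finitely many schedules cover it with a uniform margin.

For all these choices $\int_z^\infty(v+D_v+A_v)\,ds\lesssim\bar w_m$. The last assertion follows because $0\le\partial\Omega_s/\partial\Omega\le1$. $\square$

## Appendix B: Controllability of the continuation values

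**Lemma B.1.** There is a Lipschitz function $b:[0,1]\to\mathbb R^N$ with
$$b(0)=b(1)=0,\qquad\int_0^1b\,ds=0,\qquad\int_0^1bb^\top ds=\bar\Pi(z_0),$$
and with the following property. If $\varepsilon\ne0$, and $F$ is an $\mathbb R^N$-valued $C^1$ function with $F^\top(\mathbf 1+\varepsilon b)=0$ on an open subinterval, then $F=0$ there.

*Proof.* Choose $N$ disjoint countable dense subsets of $(0,1)$. Let $\tilde b_j$ be the integral of a bounded increasing function that jumps exactly on the $j$-th set. Subtract quadratic polynomials to obtain the endpoint and mean conditions.

Suppose that $F$ and $F^\top\tilde b$ are $C^1$ on an open interval. Comparing one-sided derivatives on the $j$-th set gives $F_j=0$ on a dense set, so $F=0$. In particular the components of $\tilde b$ are linearly independent. Hence there is an invertible matrix $G$ such that $b=G\tilde b$ has the required second moments.

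If $F^\top(\mathbf 1+\varepsilon b)=0$, then $(G^\top F)^\top\tilde b$ is $C^1$, and so $F=0$. $\square$

**Lemma B.2.** For each sufficiently large $L$, the matrices $\Gamma_m$ of Section 3.2 are invertible, and $\|\Gamma_m^{-1}\|\le(m+2)^{c}$ for some $c$ depending on $L$ but not on $m$.

*Proof.* Shift the stage to $[0,1]$. By (3.9), the system on it depends only on the parameters $(\iota,\varepsilon,\mu)=(\frac1{m+1},\varepsilon_m,\mu_m)$, through
$$\varphi=\mathbf 1+\varepsilon b,\qquad\Pi=\Pi_*+(\iota^{-1}-1)\mathbf 1\mathbf 1^\top,\qquad\Pi_*(s)=(1-\mu)\bar\Pi(z_0)+\int_0^s\varphi\varphi^\top .$$
Let the parameters range over the box $[0,1]\times[0,\varepsilon_*]^2$. Choose $\varepsilon_*$ so small that $q=\Pi_*^{-1}\mathbf 1$ has positive entries throughout. The Sherman–Morrison formula gives
$$\Sigma=\Pi_*^{-1}-\frac{(1-\iota)\,qq^\top}{\iota+(1-\iota)\mathbf 1^\top q},\qquad C=\frac{\iota\,q}{\iota+(1-\iota)\mathbf 1^\top q}.\tag{B.1}$$
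Let $\Gamma$ be the corresponding matrix $\int\chi ff^\top$.

**1.** *We show that $\Gamma$ is positive definite when $\iota,\varepsilon>0$.* Otherwise there is a non-zero solution $(p^1,\dots,p^N,c)$ of the adjoint equation that is orthogonal to $\mathcal B$ on all of $[0,1]$. With $\sigma_i=\mathbf 1^\top p^i$, the adjoint equation says that $c\in\mathbb R^N$ is constant and
$$(p^i)'=\frac{\sigma_i\Lambda_i}{C_i}\Lambda,\qquad\text{so that}\qquad\sigma_i'=\frac{\Lambda_i\lambda}{C_i}\,\sigma_i .$$
The orthogonality reads $F^\top\varphi=0$, where
$$F_j=\sum_{i\ne j}\big(C_ip^i_j+\sigma_i\Sigma_{ij}\big)-c_jC_j .$$
The function $F$ is $C^1$, so $F=0$ by Lemma B.1. Differentiating gives
$$0=F_j'=\lambda\Big[\sum_{i\ne j}\Big(\frac{\sigma_i\Sigma_{ij}}{C_i}-p^i_j\Big)\Lambda_i+c_j\Lambda_j\Big].$$
By Lemma B.1, $\lambda=C^\top\varphi$ vanishes on no interval, so the bracket is identically zero. Its coefficients are $C^1$, and $\Lambda=\Sigma\varphi$ with $\Sigma$ invertible. A further application of Lemma B.1 gives
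$$c=0,\qquad C_ip^i_j=\sigma_i\Sigma_{ij}\quad(i\ne j).$$
Differentiating the last identity yields
$$\sigma_i\,\Lambda_i\,(C_ie_j-\Sigma_{ij}\mathbf 1)^\top\Lambda=0 .$$
The vectors $e_i$ and $C_ie_j-\Sigma_{ij}\mathbf 1$ are non-zero, since $C_i>0$ and $N\ge2$. By Lemma B.1, each of the last two factors is non-zero on a dense open set. Hence $\sigma_i=0$. It follows that $p^i_j=0$ for $j\ne i$, and then that $p^i_i=0$. This is a contradiction.

**2.** *We make the bound quantitative.* By (B.1), the functions $\Sigma$, $C_i/\iota$ and $\iota/C_i$ extend holomorphically in the parameters to a complex neighbourhood of the closed box, uniformly in $s\in[0,1]$. By (3.10), so does $\iota f$. Thus $\det(\iota^2\Gamma)$ is real analytic near the box. By part 1, it vanishes on the box only where $\iota\varepsilon=0$.

Łojasiewicz's inequality [4, Theorem 6.4] states the following. If $g_1,g_2$ are real analytic near a compact box, and every zero of $g_1$ in the box is a zero of $g_2$, then $|g_1|\ge c_1|g_2|^{c_2}$ on the box for some $c_1,c_2>0$. Hence
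$$\det(\iota^2\Gamma)\ge c_1(\iota\varepsilon)^{c_2}.$$
The matrix $\iota^2\Gamma$ is bounded, so $\|\Gamma^{-1}\|=O((\iota\varepsilon)^{-c_2})$. Substituting $\iota=1/(m+1)$ and $\varepsilon=(m+2)^{-L}$ completes the proof. $\square$
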